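# Tight Flow-Cut Gaps for Linear Cut and Triangle-Cast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear $k$-Cut asks for a cheapest set of arcs whose removal leaves no path from any of $k$ ordered terminals to a later one. It is equivalent to directed Triangle-Cast, in which $s_i$ must be separated from $t_j$ whenever $i\le j$. The flow-cut gap and the approximability of these problems were known only to lie between a constant and $O(\log k)$.

We prove that the directed gap is $(2+o(1))\ln\ln k$. We give an algorithm with this ratio and matching Unique Games hardness. For undirected Triangle-Cast we prove that the gap is $\Theta(2^{\log^* k})$. These results answer two questions of Chekuri and Madan, and they yield a characterization of the families of demand graphs with bounded directed flow-cut gap. Both lower bounds use the random-face idea that Angelidakis, Makarychev and Manurangsi developed for Multiway Cut.

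## 1. Introduction

A Multicut instance is a graph with edge weights $w_e\ge0$ and a set of demand pairs. Let OPT be the least weight of an edge set meeting every $s$–$t$ path, for every demand $(s,t)$. Let LP be the minimum of $\sum_e w_ed_e$ over lengths $d_e\ge 0$ under which all these paths have length at least 1. By duality, LP is the value of a maximum multicommodity flow. The *flow-cut gap* of a demand pattern is the supremum of OPT/LP over its instances.

We study two patterns. In both, the terminals are distinct vertices.

* **Linear $k$-Cut** (directed) has terminals $r_1,\dots,r_k$ and demands $(r_i,r_j)$ for $i<j$.
* **Triangle-Cast** (directed or undirected) has terminals $s_1,\dots,s_k,t_1,\dots,t_k$ and demands $(s_i,t_j)$ for $i\le j$.

Write $\gamma_{\rm lin}(k)$, $\gamma_{\rm dir}(k)$ and $\gamma_{\rm und}(k)$ for the three gaps. Each is nondecreasing in $k$, since isolated terminals can be added.

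### Previous results

Erbacher, Jaeger, Talele and Teutsch [9] introduced Linear Cut for an application in network security and asked about its approximability. Chekuri, Kamath, Kannan and Viswanath [6] studied Triangle-Cast because its gap bounds the advantage of network coding under delay constraints. They proved that the gap is $O(\log k)$.

To my knowledge, this has remained the best upper bound on all three gaps, and the best approximation ratio in the directed case. Only constant lower bounds were known. Bérczi, Chandrasekaran, Király and Madan [4] settled Linear 3-Cut, where the answer is $\sqrt2$.

Chekuri and Madan [7] showed that the directed gap equals the approximation threshold under the Unique Games Conjecture (UGC). They also gave a 2-approximation for the undirected problem using a different relaxation. They asked the following.

* **Question 1 of [7].** What is the approximability of Triangle-Cast? Is its flow-cut gap $O(1)$ in undirected graphs, and even in directed graphs?
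* **Question 2 of [7].** If a fixed directed demand graph has no induced matching of size $m$, is there an $m$-approximation?

### New results

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(t+1)=2^{\operatorname{tow}(t)}$. Let $\log^*k$ be the least $t$ with $\operatorname{tow}(t)\ge k$.

**Theorem 1.** We have $\gamma_{\rm dir}(k)=\gamma_{\rm lin}(k+1)$, and as $k\to\infty$,
$$2\ln\ln k-6\ln\ln\ln k-O(1)\ \le\ \gamma_{\rm dir}(k)\ \le\ 2\ln\ln k+2\ln\ln\ln k+O(1).$$
For both directed problems, a randomized polynomial-time algorithm achieves the upper bound in expectation.

**Theorem 2.** $\gamma_{\rm und}(k)=\Theta(2^{\log^*k})$.

**Corollary 3.** For every sufficiently large fixed $k$, Linear $k$-Cut and directed Triangle-Cast are Unique Games-hard to approximate within $2\ln\ln k-O(\ln\ln\ln k)$.

These results answer Question 1. The Triangle-Cast demand graph has no induced matching of size 2, so under UGC the answer to Question 2 is no, even if the ratio $m$ is replaced by an arbitrary function of $m$.

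A proof of UGC appears in a recent preprint [12]. Given that result, our hardness statements are NP-hardness statements. The gap bounds and algorithms do not depend on it.

We also identify the parameter that does govern the directed gap. For a loopless directed demand graph $H$, let $\alpha_H$ be its flow-cut gap. Following [7], an *induced $\rho$-matching-extension* consists of distinct vertices $s_1,\dots,s_\rho$ and distinct vertices $t_1,\dots,t_\rho$ such that $(s_i,t_i)\in H$ for all $i$ and $(s_i,t_j)\notin H$ for $i>j$. Let $\rho(H)$ be the largest such $\rho$. Chekuri and Madan proved $\alpha_H\le\rho(H)$, with a polynomial-time rounding algorithm.

**Theorem 4.** $\alpha_H\ge(2-o(1))\ln\ln\rho(H)$ as $\rho(H)\to\infty$, and directed Multicut with demand graph $H$ is Unique Games-hard to approximate within such a factor. Hence a family of demand graphs has bounded directed flow-cut gap if and only if $\rho$ is bounded on it.

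### The method and its sources

Angelidakis, Makarychev and Manurangsi [1], building on Freund and Karloff, place a small gadget on a random face of a large simplex. The label of a point cannot depend on a random index of the face that the point does not reveal. Every cut therefore has a restricted form on most faces, which they call *non-opposite*. The gadget only has to defeat these restricted cuts.

We apply this idea to ordered terminals. Our random face is spanned by the endpoints of nested intervals around a random terminal. Lemma 6(a) is the direct analogue of their non-opposite property, and iterating it doubles the undirected gap at each step. In directed graphs we can also force labelings to be monotone. This gives a second restriction, Lemma 6(b), and a much larger gap.

Theorem 2 also draws on the interior point problem in differential privacy. Recursion on the levels of a tree comes from [3, 5, 11]. Cohen, Lyu, Nelson, Sarlós and Stemmer [8] found a $2^{\log^*}$ rate for private quasi-concave optimization, using "cumulatively private" interior point algorithms. Section 6 is a flow-cut analogue of their doubling phenomenon, proved here from scratch. The truncated exponential thresholds of Section 5 are a standard tool in metric decomposition [2].

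## 2. Preliminaries

### Equivalence of the directed problems

Call a new arc *heavy* if its weight exceeds the total weight of the original graph.

Given a Linear $(k+1)$-Cut instance, add new terminals with heavy arcs $s_i\to r_i$ and $r_{i+1}\to t_i$ for $i\in[k]$. A set of original arcs is feasible for the resulting Triangle-Cast instance exactly when it is feasible for the original instance.

Conversely, given a Triangle-Cast instance, add new terminals with heavy arcs $r_i\to s_i$ and $t_i\to r_{i+1}$. A path from $r_i$ to $r_j$ with $i<j$ visits two consecutive new terminals $r_a,r_b$ with $a<b$. It therefore contains an original path from $s_a$ to $t_{b-1}$, which is a demand path. Also, every original demand path extends to a new one.

Both reductions preserve OPT and approximation ratios. Neither increases LP, because the new arcs can be given length zero. Thus $\gamma_{\rm dir}(k)=\gamma_{\rm lin}(k+1)$.

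### Profiles and labelings

A *profile* on $[K]=\{1,\dots,K\}$ is a nondecreasing function $F:\{0,\dots,K\}\to[0,1]$ with $F(0)=0$ and $F(K)=1$. It is the distribution function of a point of the simplex on $[K]$.

A label $i\in[K]$ is *admissible* for $F$ if $F(i-1)<1$ and $F(i)>0$. A labeling is admissible if every label it assigns is admissible.

Let $S(K,n)$ be the set of nondecreasing tuples $x\in[K]^n$. The profile of $x$ is $F_x(i)=|\{j:x_j\le i\}|/n$. A label $i$ is admissible for $x$ exactly when $x_1\le i\le x_n$. A labeling $\ell:S(K,n)\to[K]$ is *monotone* if $x\le y$ coordinatewise implies $\ell(x)\le\ell(y)$.

**Lemma 5.** Let $\ell$ be a random admissible labeling of the profiles on $[k+1]$.

(a) If $\Pr[\ell(F)<\ell(F')]\le C\varepsilon$ whenever $F'\ge F-\varepsilon$ pointwise, then $\gamma_{\rm dir}(k)\le C$.

(b) If $\Pr[\ell(F)\ne\ell(F')]\le C\|F-F'\|_\infty$ for all $F,F'$, then $\gamma_{\rm und}(k)\le C$.

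*Proof.* Take optimal LP lengths $d$. Give each vertex $v$ the profile with
$$F_v(i)=\max\{0,\ 1-\operatorname{dist}_d(\{s_1,\dots,s_i\},v)\}\qquad(1\le i\le k),$$
and label $v$ by $\ell(F_v)$. Since $F_{s_i}(i)=1$, the label of $s_i$ is at most $i$. Since $F_{t_j}(j)=0$, the label of $t_j$ exceeds $j$. So the label increases somewhere along every demand path.

In the directed case, delete the arcs along which the label increases. An arc $e=(u,v)$ satisfies $F_v\ge F_u-d_e$. In the undirected case, delete the edges whose ends have different labels. An edge $e=uv$ satisfies $\|F_u-F_v\|_\infty\le d_e$. In both cases $e$ is deleted with probability at most $Cd_e$. ∎

## 3. Labelings on a random face

Let $K=M^T$, where $M\ge2$ and $T\ge1$ are integers. For $0\le h\le T$, partition $[K]$ into consecutive *blocks* of length $M^h$. Write
$$B_h(z)=[L_h(z),R_h(z)]$$
for the block containing $z$. We omit $z$ when it is clear. As $h$ increases, $L_h$ is nonincreasing and $R_h$ is nondecreasing.

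A *template* is a tuple, viewed as a function of $z$, of the form
$$P=(L_{h_1},\dots,L_{h_p},R_{h_{p+1}},\dots,R_{h_n})\in S(K,n).$$
Its *heights* $h_1\ge\dots\ge h_p$ and $h_{p+1}\le\dots\le h_n$ are fixed elements of $[T]$.

For $h\in[T]$ and $y\in B_h$, let $P^h(y)$ be obtained from $P$ by replacing every entry of height less than $h$ by $y$. This tuple is still nondecreasing. The replaced entries lie in $B_{h-1}$, so
$$P^h(L_{h-1})\le P\le P^h(R_{h-1}).\tag{1}$$

**Lemma 6.** Fix a labeling $\ell:S(K,n)\to[K]$, a template $P$ and $h\in[T]$. Choose $z\in[K]$ uniformly.

(a) If all heights of $P$ are at least $h$, then $\Pr[\ell(P)\in B_{h-1}]\le1/M$.

(b) If $\ell$ is monotone, then each of the following events has probability at most $1/M$:
$$\ell(P)<L_h\le\ell(P^h(R_{h-1})),\qquad\qquad \ell(P)>R_h\ge\ell(P^h(L_{h-1})).$$

*Proof.* Condition on $B_h$. This fixes all entries of height at least $h$. The block $B_{h-1}$ is still uniform among the $M$ sub-blocks of $B_h$.

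In (a), the label $\ell(P)$ is now fixed, and it lies in at most one sub-block.

In (b), $\varphi(y)=\ell(P^h(y))$ is now a fixed nondecreasing function on $B_h$. By (1), the first event implies $\varphi(L_{h-1})<L_h\le\varphi(R_{h-1})$. A nondecreasing function crosses the fixed value $L_h$ within at most one sub-block. The second event is symmetric. ∎

Both constructions use the following template. The *lift* of $x\in S(T,N)$ is
$$\Phi_z(x)=(L_{x_N},\dots,L_{x_1},R_{x_1},\dots,R_{x_N})\in S(K,2N).$$

## 4. The directed lower bound

For $w\in S(K,n+1)$, let $w^-$ be $w$ without its last entry, and let $w^+$ be $w$ without its first entry. Then $w^-\le w^+$.

**Lemma 7.** Let $W$ be a random element of $S(K,n+1)$. If $\Pr[\ell(W^-)\ne\ell(W^+)]\ge\delta$ for every monotone admissible labeling $\ell$ of $S(K,n)$, then $\gamma_{\rm lin}(K)\ge\delta n$.

*Proof.* Take vertex set $S(K,n)$, terminals $r_i=(i,\dots,i)$, and two kinds of arcs:

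* an *order arc* $y\to x$ of weight 1 and length 0, whenever $x\le y$ and $x\ne y$;
* a *shift arc* $w^-\to w^+$ of weight $\Pr[W=w]$ and length $1/n$, for each $w$.

For fixed $i$, the value $F_x(i)$ does not decrease along an order arc, and it decreases by at most $1/n$ along a shift arc. It equals 1 at $r_i$ and 0 at $r_j$ for $j>i$. So the lengths are feasible, and $\mathrm{LP}\le1/n$.

Since $\delta\le1$, it suffices to consider a feasible cut of weight less than 1. Such a cut contains no order arc. Let $\ell(x)$ be the least $i$ such that $r_i$ reaches $x$ after the cut is removed. This exists because $r_K$ reaches every vertex.

The order arcs make $\ell$ monotone, and feasibility gives $\ell(r_i)=i$. Hence $\ell$ is admissible. A surviving shift arc has $\ell(w^+)\le\ell(w^-)$, so its two labels are equal by monotonicity. The cut therefore has weight at least $\delta$. ∎

### The distribution

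Fix an integer $q\ge2$ and set
$$N=q^2,\qquad b_1=2,\qquad b_{j+1}=b_j+\lceil b_j/q\rceil\quad(1\le j<N),$$
$$U=b_N,\quad A=qU,\quad T=A+U,\quad M=3qA^2,\quad K=M^T,\quad n=2N-1.$$
Choose $z\in[K]$ and $a\in[A]$ independently and uniformly, and let
$$W=\Phi_z(a+b_1,\dots,a+b_N).$$
For given $z$ and $a$, write $X_a=W^-$ and $Y_a=W^+$. Explicitly,
$$X_a=(L_{a+b_N},\dots,L_{a+b_2},\ L_{a+b_1},\ R_{a+b_1},\dots,R_{a+b_{N-1}}),$$
$$Y_a=(L_{a+b_{N-1}},\dots,L_{a+b_1},\ R_{a+b_1},\ R_{a+b_2},\dots,R_{a+b_N}).$$

Fix a monotone admissible labeling $\ell$. Call $z$ *good* if the following hold for all $a\in[A]$ and all $2\le h\le A+1$:

* **(G1)** $\ell(X_a)\notin B_{a+1}$.
* **(G2)** If $\ell(Y_a)<L_h$, then $\ell(Y_a^h(R_{h-1}))<L_h$.
* **(G3)** If $\ell(X_a)>R_h$, then $\ell(X_a^h(L_{h-1}))>R_h$.

All heights of $X_a$ are at least $a+2$. Lemma 6 and a union bound therefore give
$$\Pr[z\text{ is not good}]\le\frac{A+2A^2}{M}\le\frac1q.\tag{2}$$

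The next lemma says that a label lying outside a block stays outside when $a$ is lowered slightly.

**Lemma 8.** Let $z$ be good. Suppose $1\le a'\le a<h\le A+1$ and $a-a'\le\lceil(h-a)/q\rceil$. Then
$$\ell(Y_a)<L_h\ \Rightarrow\ \ell(X_{a'})<L_h,\qquad\qquad \ell(X_a)>R_h\ \Rightarrow\ \ell(Y_{a'})>R_h.$$

*Proof.* Let $Z=Y_a^h(R_{h-1})$. By (G2) and monotonicity, the first implication follows once we show $X_{a'}\le Z$.

The last $N$ entries of $X_{a'}$ are at most the corresponding entries of $Y_a$, because $L_{a'+b_1}\le R_{a+b_1}$ and $R_{a'+b_j}\le R_{a+b_{j+1}}$. By (1), they are at most the corresponding entries of $Z$.

In each remaining position, $X_{a'}$ has entry $L_{a'+b_{j+1}}$ and $Y_a$ has entry $L_{a+b_j}$, for some $1\le j<N$. There are two cases.

* If $a+b_j<h$, the entry of $Z$ is $R_{h-1}\ge z\ge L_{a'+b_{j+1}}$.
* If $a+b_j\ge h$, the entry of $Z$ is $L_{a+b_j}$. In this case
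$$b_{j+1}-b_j=\lceil b_j/q\rceil\ge\lceil(h-a)/q\rceil\ge a-a'.$$
Thus $a'+b_{j+1}\ge a+b_j$, which gives $L_{a'+b_{j+1}}\le L_{a+b_j}$.

This proves $X_{a'}\le Z$. Reflecting the order of $[K]$ exchanges $L$ with $R$ and $X$ with $Y$. The same comparison therefore gives $Y_{a'}\ge X_a^h(L_{h-1})$, and (G3) yields the second implication. ∎

Call an index $a\in[A]$ *cut* if $\ell(X_a)\ne\ell(Y_a)$, and *uncut* otherwise.

**Lemma 9.** If $z$ is good, at least $(A-U)/(q+1)$ indices are cut.

*Proof.* We scan $[A]$ downwards and cover the uncut indices by disjoint intervals, called runs.

Let $c$ be the largest uncut index not yet covered, and put $h=c+1$. By (G1), the common label $\ell(X_c)=\ell(Y_c)$ is less than $L_h$ or greater than $R_h$. Assume the former. The other case is symmetric and uses the second implication of Lemma 8.

The new run is the maximal interval $[e,c]\subseteq[A]$ such that $\ell(X_{a'})<L_h$ for every $a'\in[e,c]$. Let $a$ be its smallest uncut index. The run contains at most $c-a+1=h-a$ uncut indices, and $\ell(Y_a)=\ell(X_a)<L_h$.

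Suppose $e>1$. Maximality gives $\ell(X_{e-1})\ge L_h$, so Lemma 8 forces $a-(e-1)>\lceil(h-a)/q\rceil$. Hence $a-e\ge(h-a)/q$. All of $e,\dots,a-1$ are cut, so at least a $1/(q+1)$ fraction of the run is cut.

Suppose instead that $e=1$. Admissibility gives $L_{1+U}\le\ell(X_1)<L_h$, so $h\le U$. The run then has fewer than $U$ indices.

At most one run contains the index 1, and every index outside the runs is cut. The lemma follows. ∎

### Proof of the lower bound in Theorem 1

By (2), Lemma 9 and $U/A=1/q$, every monotone admissible labeling satisfies
$$\Pr[\ell(W^-)\ne\ell(W^+)]\ge\frac{(1-1/q)^2}{q+1}.$$
Lemma 7 gives
$$\gamma_{\rm lin}(K)\ \ge\ \frac{2q^2-1}{q+1}\Big(1-\frac1q\Big)^2\ \ge\ 2(q-1)\Big(1-\frac2q\Big)\ \ge\ 2q-6.$$

It remains to bound $K$. Since $b_{j+1}+q\le(1+1/q)(b_j+q)$, we have $U\le(q+2)e^q$. Therefore
$$\ln K=(q+1)\,U\ln(3q^3U^2)=O(q^3e^q).$$
So $\ln\ln K\le q+3\ln q+c_0$ for an absolute constant $c_0\ge0$.

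For large $k$, take $q=\lfloor\ln\ln k-3\ln\ln\ln k-c_0\rfloor$. Then $K\le k$, and
$$\gamma_{\rm dir}(k)\ge\gamma_{\rm lin}(k)\ge2\ln\ln k-6\ln\ln\ln k-O(1).\qquad∎$$

## 5. The directed algorithm

We label a profile by a binary search for its median that may stop early.

Let $K=k+1$. Fix a binary search tree with node set $[K]$ and at most $D=\lceil\log_2(K+1)\rceil\ge2$ levels. Put
$$\lambda=2\ln(1+D\ln D),\qquad \eta=\frac1{e^{\lambda/2}-1}=\frac1{D\ln D}.$$
Independently for each node $m$, draw $\xi_m\in[0,\tfrac12)$ with density proportional to $e^{-\lambda u}$. Its tail is
$$Q(u)=\Pr[\xi_m\ge u]=\frac{e^{-\lambda u}-e^{-\lambda/2}}{1-e^{-\lambda/2}}\qquad(0\le u\le\tfrac12).$$
Its density is decreasing and equals $\lambda(Q(u)+\eta)$. The same thresholds are used for all profiles.

For a profile $F$, let $y_m(F)$ be the median of the three numbers
$$F(m-1)-\tfrac12,\qquad 0,\qquad F(m)-\tfrac12 .$$
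Start at the root. At node $m$:

* go left if $y_m(F)>\xi_m$;
* go right if $y_m(F)<-\xi_m$;
* otherwise stop and set $\ell(F)=m$.

Let $m^*$ be the least index with $F(m^*)\ge\frac12$. Then $y_{m^*}=0$, while $y_m\le0$ for $m<m^*$ and $y_m\ge0$ for $m>m^*$. So the search follows the path to $m^*$ and stops there at the latest.

If it stops at $m$, then $|y_m(F)|<\frac12$. This implies $F(m-1)<1$ and $F(m)>0$, so $\ell$ is admissible.

**Lemma 10.** If $F'\ge F-\varepsilon$ pointwise, then $\Pr[\ell(F)<\ell(F')]\le\lambda(1+\eta D)\,\varepsilon$.

*Proof.* Let $p_m$ be the probability that both searches reach node $m$. This event is independent of $\xi_m$.

Write $y=y_m(F)$ and $y'=y_m(F')$, so that $y'\ge y-\varepsilon$. Put $u_m=\min(|y|,|y'|)$ if $yy'>0$, and $u_m=0$ otherwise. From $m$, the two searches continue to the same child exactly when $\xi_m<u_m$.

The searches have exactly one last common node and at most $D$ common nodes. Hence
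$$\sum_mp_mQ(u_m)=1,\qquad\sum_mp_m\le D.\tag{3}$$

Suppose $m$ is the last common node and $\ell(F)<\ell(F')$. Then the decision for $F$ precedes the decision for $F'$ in the order left, stop, right. This requires $y'<y$, and so $|y-y'|\le\varepsilon$. Since the decisions differ,
$$u_m\le\xi_m<\max(|y|,|y'|)\le u_m+\varepsilon.$$
Given that both searches reach $m$, this has probability at most $\varepsilon\lambda(Q(u_m)+\eta)$. Multiply by $p_m$, sum over $m$, and apply (3). ∎

By Lemma 5(a),
$$\gamma_{\rm dir}(k)\le\lambda\Big(1+\frac1{\ln D}\Big)=2\ln D+2\ln\ln D+O(1)=2\ln\ln k+2\ln\ln\ln k+O(1).$$

The algorithm solves the LP, computes shortest paths, and performs one search per vertex. It only compares each $\xi_m$ with polynomially many rational numbers, so sampling to polynomially many bits changes the expected ratio negligibly. This completes the proof of Theorem 1. ∎

## 6. The undirected gap

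### 6.1 Lower bound

Define $m_0=2$ and $m_{t+1}=2^{(t+3)m_t}$.

**Lemma 11.** For every $t\ge0$ there is a random pair $(x,y)$ of elements of $S(m_t,2^t)$ such that:

(i) $\|F_x-F_y\|_\infty\le2^{-t}$ always;

(ii) $\Pr[\ell(x)\ne\ell(y)]\ge\frac12+2^{-t-1}$ for every admissible labeling $\ell$.

*Proof.* For $t=0$, take $x=(1)$ and $y=(2)$.

Given the pair for $t$, use the blocks of Section 3 with $T=m_t$ and $M=2^{t+3}$, so that $K=m_{t+1}$. Choose $z\in[K]$ uniformly and independently of $(x,y)$. The new pair is $(\Phi_z(x),\Phi_z(y))$.

Let $h_z(p)$ be the least $h\ge0$ with $p\in B_h(z)$. Counting the entries of the lift gives
$$F_{\Phi_z(x)}(p)=\begin{cases}\frac12-\frac12F_x(h_z(p)-1),&1\le p<z,\\[2pt] \frac12+\frac12F_x(h_z(p+1)-1),&z\le p<K.\end{cases}$$
So lifting at least halves the distance between profiles, which proves (i).

Now let $\ell$ be an admissible labeling of $S(K,2^{t+1})$. For each $z$, define a labeling of $S(m_t,2^t)$ by
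$$\ell_z(v)=\max\{v_1,\ h_z(\ell(\Phi_z(v)))\}.$$
Admissibility of $\ell$ gives $\ell(\Phi_z(v))\in B_{\max v}(z)$, so $\ell_z$ is admissible. By induction, $\ell_z(x)\ne\ell_z(y)$ with probability at least $\frac12+2^{-t-1}$.

For each fixed $v$, Lemma 6(a) with $h=v_1$ shows that $\ell_z(v)=h_z(\ell(\Phi_z(v)))$ except with probability at most $1/M$. If this equality holds for both $x$ and $y$, then $\ell_z(x)\ne\ell_z(y)$ implies $\ell(\Phi_z(x))\ne\ell(\Phi_z(y))$. The loss is at most $2/M=2^{-t-2}$, which proves (ii). ∎

We turn this pair into a Triangle-Cast instance. Let $V=S(m_t,2^t)$. For each outcome $(x,y)$, add an edge $xy$ of length $2^{-t}$ whose weight is the probability of that outcome. Attach to every $x\in V$ a new source $s_x$ and a new sink $t_x$, by edges of weight 1 and length 0.

Give $s_x$ the key $\max x+\frac12$ and $t_x$ the key $\min x$. Sort these $2|V|$ terminals by key, breaking ties arbitrarily, and use the position of each terminal as its index. Add isolated terminals so that every index has both a source and a sink. The result is a Triangle-Cast instance with parameter $2|V|$, in which $(s_x,t_y)$ is a demand exactly when $\max x<\min y$.

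For such a demand, $\|F_x-F_y\|_\infty=1$. By (i) the lengths are feasible, so $\mathrm{LP}\le2^{-t}$.

A feasible cut of weight less than 1 leaves all the terminal edges in place. Within each remaining component, the intervals $[\min x,\max x]$ must then intersect pairwise, so they share an integer point. Labeling each component by such a point gives an admissible labeling. By (ii), $\mathrm{OPT}\ge\frac12$. The gap is therefore at least $2^{t-1}$.

Finally we bound the size. For $t\ge1$ we have $m_t\ge2^{t+5}$, so $m_{t+1}^3\le2^{m_t^3}$. Since $m_1^3=2^{18}\le\operatorname{tow}(5)$, induction gives $m_t^3\le\operatorname{tow}(t+4)$. Thus
$$2|V|\le2m_t^{2^t}\le2^{m_t^3}\le\operatorname{tow}(t+5).$$
For large $k$, taking $t=\log^*k-6$ gives $\gamma_{\rm und}(k)\ge2^{\log^*k-7}$.

### 6.2 Upper bound

A *$C$-scheme on $[K]$* is a random admissible labeling of the profiles on $[K]$ satisfying $\Pr[\ell(F)\ne\ell(F')]\le C\|F-F'\|_\infty$ for all $F,F'$. A $C$-scheme on $[K]$ gives one on every smaller label set, by extending profiles with the value 1.

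**Lemma 12.** Let $0<\eta\le\frac18$. A $C$-scheme on $[D+1]$ yields a $\big(\frac{2C}{1-4\eta}+\frac3\eta\big)$-scheme on $[2^D]$.

*Proof.* For $0\le j\le D$, partition $(0,2^D]$ into $2^j$ equal intervals, said to have depth $j$. Given a profile $F$, define the score of such an interval $I=(\alpha,\beta]$ by
$$\sigma_F(I)=\max\{F(\alpha),\,1-F(\beta)\}.$$
A score below $\frac12$ means $F(\alpha)<\frac12<F(\beta)$. At most one interval of each depth has this property.

Let $g(j)$ be the least score at depth $j$. Then $g(0)=0$ and $g$ is nondecreasing. Define a profile $G$ on $[D+1]$ by $G(D+1)=1$ and
$$G(j)=\min\Big\{1,\ \max\Big\{0,\ \frac{g(j)-\eta}{1/2-2\eta}\Big\}\Big\}\qquad(0\le j\le D).$$
Let $j$ be the label that the given scheme assigns to $G$. Since $G(j-1)<1$, there is a unique interval $I=(\alpha,\beta]$ of depth $j-1$ with $\sigma_F(I)<\frac12-\eta$.

If $j=D+1$, then $\alpha=\beta-1$. We output $\beta$, which is admissible.

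If $j\le D$, then $G(j)>0$, so both halves of $I$ have score greater than $\eta$. Let $\mu$ be the midpoint of $I$, and put $\psi(p)=\min\{F(p),1-F(p)\}$. Some $p\in\{\alpha,\mu,\beta\}$ has $\psi(p)>\eta$:

* If $F(\alpha)>\eta$, take $p=\alpha$.
* If $1-F(\beta)>\eta$, take $p=\beta$.
* Otherwise the scores of the two halves force $1-F(\mu)>\eta$ and $F(\mu)>\eta$, so take $p=\mu$.

Using one independent uniform threshold $\theta\in(0,\eta)$ for all profiles, output the first $p$ among $\alpha,\mu,\beta$ with $\psi(p)>\theta$. It satisfies $0<F(p)<1$, so it is an admissible label.

Now let $\|F-F'\|_\infty=\varepsilon$, and use primes for the objects built from $F'$. If $\varepsilon\ge\eta$, the claimed probability bound exceeds 1, so assume $\varepsilon<\eta$.

We have $\|G-G'\|_\infty\le2\varepsilon/(1-4\eta)$, and hence $\Pr[j\ne j']\le2C\varepsilon/(1-4\eta)$. If $j=j'$, then $\sigma_F(I')<\frac12-\eta+\varepsilon<\frac12$, so $I=I'$. The outputs can then differ only if $\theta$ lies between $\psi(p)$ and $\psi'(p)$ for one of the three candidates $p$. This has probability at most $3\varepsilon/\eta$. ∎

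There is a 2-scheme on $[3]$: draw $\theta\in(0,1)$ uniformly and output the least $i$ with $F(i)\ge\theta$.

Put $K_0=3$ and $K_{t+1}=2^{K_t-1}$. By induction, $K_t\ge\operatorname{tow}(t)+2$. Applying Lemma 12 with $\eta_t=\frac18(\frac23)^t$ gives a $2^tc_t$-scheme on $[K_t]$, where
$$c_0=2,\qquad c_{t+1}=\frac{c_t}{1-4\eta_t}+12\Big(\frac34\Big)^t.$$
Both $\prod_t(1-4\eta_t)^{-1}$ and $\sum_t(3/4)^t$ converge, so the sequence $c_t$ is bounded.

For $t=\log^*k$ we have $K_t\ge k+1$. Lemma 5(b) gives $\gamma_{\rm und}(k)=O(2^{\log^*k})$, completing the proof of Theorem 2. ∎

## 7. Hardness and general demand graphs

We use two published results.

* **Chekuri and Madan [7].** Let $H$ be a fixed bipartite demand graph with all arcs directed from one side to the other. For every $\varepsilon>0$, directed Multicut with demand graph $H$ is Unique Games-hard to approximate within $\alpha_H-\varepsilon$.
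* **Saks, Samorodnitsky and Zosin [13].** If $H$ consists of $m$ disjoint arcs, then $\alpha_H=m$.

*Proof of Corollary 3.* The Triangle-Cast demand graph is bipartite in the required sense. Apply the first result, Theorem 1, and the reductions of Section 2. ∎

*Proof of Theorem 4.* Take an induced matching-extension of size $\rho=\rho(H)$, with $\rho$ large. Join indices $i\ne j$ if $s_i=t_j$ or $s_j=t_i$. The resulting graph has maximum degree at most 2. We can therefore keep at least $\rho/3$ indices whose sources and sinks are all distinct.

Color a pair $i<j$ of kept indices red if $(s_i,t_j)\in H$, and blue otherwise. Put
$$m=\lceil2\ln\ln\rho\rceil,\qquad k=\lfloor(\rho/3)^{1/m}\rfloor.$$
The Ramsey number $R(k,m)$ is at most $\binom{k+m-2}{m-1}\le k^{m-1}\le\rho/3$ by [10]. So there is a red $k$-clique or a blue $m$-clique.

Let $H'$ consist of the demands from the sources of this clique to its sinks. In the red case, $H'$ is the Triangle-Cast pattern with parameter $k$, and $\ln\ln k=\ln\ln\rho-O(\ln\ln\ln\rho)$. In the blue case, $H'$ consists of $m$ disjoint arcs. By Theorem 1 or by [13], respectively,
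$$\alpha_{H'}\ge2\ln\ln\rho-O(\ln\ln\ln\rho).$$
The corresponding hardness for $H'$ follows from [7].

It remains to convert an instance for $H'$ into one for $H$. Replace each terminal by a new pendant terminal attached with a heavy arc, so that sources have no incoming arcs and sinks have no outgoing arcs. Add the other vertices of $H$ as isolated vertices. No demand outside $H'$ has a path, so OPT is unchanged and LP does not increase. Both the gap and the hardness transfer to $H$.

The characterization follows by combining this with the bound $\alpha_H\le\rho(H)$ from [7]. ∎
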